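\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\tw}{{\rm tw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textsc{\Large Integral Mock Theta Functions and Cone Vertex Algebra\\ Modules for All Cases of Umbral Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a mock theta function is a trace function of cone vertex algebra modules if and only if its Fourier coefficients are integers, and we prove the equivariant version of this statement for every finite group. It follows that, for each of the 23 Niemeier root systems, the McKay--Thompson series of umbral moonshine are trace functions of twisted modules for a single super vertex operator algebra on which the umbral group acts faithfully. This includes Mathieu moonshine for the whole of $M_{24}$. The traces involve cancellations. We also show that in none of the 23 cases does the umbral moonshine module itself carry a Virasoro action compatible with its grading and its group action.
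\end{abstract}

\tableofcontents

\section{Introduction}

Since the thesis of Zwegers \cite{Zw}, Ramanujan's mock theta functions have been understood as mock modular forms of weight $\frac12$ whose shadows are unary theta series \cite{Za,BFOR}. Umbral moonshine \cite{CDH1,CDH2,CDH3} ties such functions to finite groups. Let $X$ be one of the 23 Niemeier root systems, let $m$ be its Coxeter number, and let $G^X$ be the automorphism group of the corresponding Niemeier lattice modulo the Weyl group. Each $g\in G^X$ has a vector-valued McKay--Thompson series $H^X_g$, whose independent components are indexed by a set $I^X\subset\{1,\dots,m-1\}$. Gannon \cite{Ga} and Duncan, Griffin and Ono \cite{DGO} proved that there are graded $G^X$-modules $\check K^X_r=\bigoplus_{d\ge0}\check K^X_{r,d}$ with
\begin{equation}\label{eq:K}
H^X_{g,r}(\tau)=-2q^{-\frac1{4m}}\delta_{r,1}+\sum_{d\geq 0}\tr_{\check K^X_{r,d}}(g)\,q^{d},\qquad r\in I^X .
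\end{equation}
The module problem asks for a vertex algebra behind these series.

Solutions of several kinds are known in special cases. Duncan and Harvey \cite{DH} introduced cone vertex algebras and used them, together with one free fermion, for $X=E_8^3$. The case $D_4^6$ is treated in \cite{ACH}. The associated meromorphic Jacobi forms are realised in \cite{DO} for $A_6^4$ and $A_{12}^2$, and in \cite{CD1} for $D_6^4$, $D_8^3$, $D_{12}^2$ and $D_{24}$. Cheng and Sgroi \cite{CS} identified a family of indefinite theta functions of signature $(1,1)$ with trace functions of cone vertex algebras, and obtained modules for $A_7^2D_5^2$, $A_{11}D_7E_6$ and $A_{15}D_9$. In their modules the group acts on auxiliary multiplicity spaces, the vertex algebra varies from summand to summand, and the grading is rescaled on each tensor factor. They ask whether cone vertex algebras can handle the other cases. To our knowledge no construction for the full group was available in the remaining twelve. For $X=A_1^{24}$, where $G^X=M_{24}$, see \cite{Be} for certain subgroups and \cite{PZ} for recent formulas in terms of Appell--Lerch sums.

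In this paper we treat all 23 cases. For every $X$ we find a cone $P^X$ in a Lorentzian lattice, with a faithful action of $G^X$, and canonically-twisted modules $W^X_r$ for the super vertex operator algebra $A\otimes V_{P^X}$ such that
\begin{equation}\label{eq:main}
H^X_{g,r}(\tau)=\tr_{W^X_r}\big(g\,p(0)\,q^{L(0)-c/24}\big)\qquad\text{for all } g\in G^X,\ r\in I^X
\end{equation}
(Theorem \ref{thm:umbral}). Here $A$ is generated by one free fermion $p$, as in \cite{DH}, and $L(0)$ comes from the usual conformal vector.

This is a consequence of a complete characterisation (Theorem \ref{thm:equiv}): mock theta functions indexed by a finite group can be written in the form \eqref{eq:main} exactly when their coefficients are virtual characters. The proof rests on two arithmetic statements. The first is that every modular function with integer coefficients is an integer combination of characters of a lattice vertex algebra (Theorem \ref{thm:modular}). For generation of modular functions by modular units in characteristic zero see \cite{EKS,St}; we use formulas of Streng \cite{St}, but we must work over $\ZZ$. The second is that a mock theta function with integer coefficients has an integral shadow (Proposition \ref{prop:shadow}). The opposite problem, of controlling denominators when the shadow is given, is studied in \cite{LS}.

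Our construction takes the existence theorem \eqref{eq:K} as input and depends on choices. Unlike the works above, it does not give short closed formulas, and we do not claim that it is the ``natural'' construction asked for in \cite{DGO}. We do show that the most direct form of that request cannot be met: for no $X$ does $\check K^X$ carry a Virasoro action that commutes with $G^X$ and induces its grading (Theorem \ref{thm:nogo}).

Section \ref{sec:bg} fixes notation. Section \ref{sec:mod} deals with modular functions and Section \ref{sec:mock} with mock theta functions. Group actions and umbral moonshine are the subject of Section \ref{sec:moon}.

\section{Background}\label{sec:bg}

\subsection{Cone Vertex Algebras}\label{sec:cone}

We refer to \cite[\S2]{DH} for details. Let $L$ be a non-degenerate lattice in which all inner products are even, so that the lattice vertex algebra $V_L$ needs no cocycle. Put $\mathfrak h=L\otimes\CC$, and for a subset $K$ of the dual lattice $L^*$ put $V_K=S(\hat{\mathfrak h}^-)\otimes\CC[K]$. If $P\subset L$ is a submonoid, then $V_P$ is a vertex subalgebra of $V_L$ containing the conformal vector. For $\gamma\in L^*$ the space $V_{P+\gamma}$ is an untwisted $V_P$-module. With $q=e^{2\pi i\tau}$, its character is
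\begin{equation}
\ch V_{P+\gamma}=\eta(\tau)^{-\operatorname{rk}L}\sum_{\lambda\in P+\gamma}q^{\langle\lambda,\lambda\rangle/2}.
\end{equation}
An isometry $g$ of $L$ preserving $P$ acts by $g(u\otimes\mathbf v_\lambda)=gu\otimes\mathbf v_{g\lambda}$. This gives an automorphism of $V_P$ and compatible maps $V_{P+\gamma}\to V_{P+g\gamma}$.

We use the two quadratic forms
\begin{equation}
Q_0(\mathbf n)=\tfrac12n_1^2+n_1n_2,\qquad Q_1(\mathbf n)=\tfrac12n_1^2+2n_1n_2+\tfrac12n_2^2 .
\end{equation}
For a positive integer $m$, equip $\QQ^2$ with $\frac12\langle\mathbf n,\mathbf n\rangle=\frac{2m}{3}Q_1(\mathbf n)$ and set
\begin{equation}
L_m=6\ZZ^2,\qquad P_m=6\ZZ_{\geq0}^2 .
\end{equation}
The lattice $L_m$ has Gram matrix $24m\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ and signature $(1,1)$. From now on a \emph{cone} is a monoid
\begin{equation}\label{eq:cone}
P=P_{m_1}\oplus\dots\oplus P_{m_s}\oplus\Lambda\ \subset\ L=L_{m_1}\oplus\dots\oplus L_{m_s}\oplus\Lambda,
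\end{equation}
where $\Lambda$ is an even positive-definite lattice with an orthogonal basis. The norm is positive on $P\setminus\{0\}$ and tends to infinity on each translate of $P$. So $V_P$ is a vertex operator algebra, and the $V_{P+\gamma}$ have finite-dimensional weight spaces.

Let $A$ be the super vertex operator algebra of one free fermion $p$, and let $A^\pm_\tw$ be its irreducible canonically-twisted modules. We normalise $p(0)^2=1$, so that
\begin{equation}\label{eq:fermion}
\tr_{A^\pm_\tw}\big(p(0)q^{L(0)-c/24}\big)=\pm\eta(\tau).
\end{equation}
A \emph{cone module} over $P$ is a canonically-twisted $A\otimes V_P$-module that is a finite sum
\begin{equation}
W=\bigoplus_{j}A_\tw^{\epsilon_j}\otimes V_{P+\gamma_j},\qquad \epsilon_j=\pm,\quad \gamma_j\in L^* .
\end{equation}
It is \emph{multiplicity-free} if the $\gamma_j$ are distinct modulo $L$. Suppose that a finite group $G$ acts on $L$ by isometries preserving $P$, and hence on $A\otimes V_P$. We call $W$ \emph{equivariant} if $G$ acts on it with $gY(u,z)g^{-1}=Y(gu,z)$. Its \emph{trace functions} are
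\begin{equation}
T_{W,g}(\tau)=\tr_W\big(g\,p(0)\,q^{L(0)-c/24}\big),\qquad T_W=T_{W,1}.
\end{equation}

\subsection{Mock Theta Functions and Indefinite Theta Functions}

We call a real-analytic function $F$ on the upper half-plane \emph{modular of weight $\frac k2$} if $F/\eta^k$ is invariant under some $\Gamma(N)$ and grows at most exponentially at the cusps. This property is preserved by $\tau\mapsto t\tau+u$ for rational $t>0$ and $u$. A \emph{modular function} is modular of weight $0$ and holomorphic on the upper half-plane. We write $\cR$ for the ring of modular functions, of all levels, whose Fourier coefficients at $\infty$ are integers.

Let $v=\operatorname{Im}\tau$ and $E(z)=2\int_0^ze^{-\pi t^2}dt$. For $\alpha\in\QQ$ put
\begin{equation}
\vartheta_\alpha(\tau)=\sum_{x\in\alpha+\ZZ}q^{x^2/2},\qquad
R_\alpha(\tau)=\frac12\sum_{x\in\alpha+\ZZ}\big(\sgn x-E(x\sqrt{2v})\big)q^{-x^2/2}.
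\end{equation}
Note that $R_{1/2}=0$. For an odd function $\phi:\ZZ\to\CC$ of period $N$ put
\begin{equation}\label{eq:star}
\phi^*(\tau)=\frac12\sum_{x>0}\phi(x)\big(1-E(2x\sqrt v)\big)q^{-x^2}=\sum_{0<r<N/2}\phi(r)R_{r/N}(2N^2\tau).
\end{equation}
A \emph{mock theta function with indices $m_1,\dots,m_s$} is a holomorphic function $f$, given by a Laurent series in some $q^{1/N}$, such that
\begin{equation}\label{eq:mock}
f(\tau)-\sum_{i=1}^s\phi_i^*\Big(\frac{\tau}{4m_i}\Big)=f(\tau)-\sum_{i=1}^s\sum_{0<r<m_i}\phi_i(r)R_{r/2m_i}(2m_i\tau)
\end{equation}
is modular of weight $\frac12$ for some odd functions $\phi_i$ of period $2m_i$. These are the mock modular forms of weight $\frac12$ on congruence subgroups whose shadows are linear combinations of unary theta series \cite{Za}. An index $m$ can be replaced by $mk^2$, on replacing $\phi(x)$ by $\phi(x/k)$ extended by zero. We therefore always take the $m_i$ in distinct classes modulo rational squares.

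For $j=0,1$ and $\mathbf a\in\QQ^2$ with $0<a_1,a_2<1$, define
\begin{equation}
C^j_{\mathbf a}(\tau)=\frac12\sum_{\mathbf n\in\mathbf a+\ZZ^2}(\sgn n_1+\sgn n_2)\,q^{Q_j(\mathbf n)} .
\end{equation}
These series have integer coefficients. By Zwegers' results \cite{Zw} (see also \cite[Ch.~8]{BFOR}), the following two functions are modular of weight $1$:
\begin{gather}
C^0_{\mathbf a}(\tau)-\vartheta_{a_1+a_2}(\tau)R_{a_2}(\tau),\label{eq:Z0}\\
C^1_{\mathbf a}(\tau)-\vartheta_{a_1+2a_2}(\tau)R_{a_2}(3\tau)-\vartheta_{2a_1+a_2}(\tau)R_{a_1}(3\tau).\label{eq:Z1}
\end{gather}
The first is $-q^{-(a_2-1/2)^2/2}\vartheta_{a_1+a_2}$ times the completed Appell--Lerch sum of \cite[Ch.~1]{Zw}, evaluated at $\big(a_1\tau,(a_1+a_2-\frac12)\tau+\frac12\big)$. The second is half the indefinite theta function of \cite[Ch.~2]{Zw} for $Q_1$, with $\mathbf c_1=(-1,2)$ and $\mathbf c_2=(-2,1)$. We also need Hecke's identity (see \cite{KP})
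\begin{equation}\label{eq:Hecke}
\eta(\tau)^2=\Big(\sum_{k_1,k_2\geq0}-\sum_{k_1,k_2<0}\Big)(-1)^{k_1+k_2}q^{Q_1(k_1+\frac16,\,k_2+\frac16)} .
\end{equation}

\section{Modular Functions and Lattice Vertex Algebras}\label{sec:mod}

In this section we show that characters of lattice vertex algebra modules span $\cR$ over $\ZZ$. Give $\QQ^k$ the standard inner product. Let $\Theta_k$ be the $\ZZ$-span of the series $\sum_{\lambda\in\Lambda+\gamma}q^{\langle\lambda,\lambda\rangle/2}$, where $\Lambda\subset\QQ^k$ is a lattice of rank $k$ and $\gamma\in\QQ^k$. Then $\Theta_k\Theta_l\subset\Theta_{k+l}$. Every positive rational $t$ is the norm of a rational quaternion, and multiplication by that quaternion scales the form on $\QQ^4$ by $t$. Hence $\Theta_{4k}$ is stable under $\tau\mapsto t\tau$.

For rational $0<a<1$ and a root of unity $\zeta$, the triple product identity reads
\begin{equation}\label{eq:JTP}
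\theta_{a,\zeta}(\tau):=\sum_{k\in\ZZ}(-\zeta)^kq^{\frac12(k+a-\frac12)^2}
=q^{\frac12(a-\frac12)^2}(\zeta q^a;q)_\infty(\zeta^{-1}q^{1-a};q)_\infty(q;q)_\infty .
\end{equation}
Write $\theta_a=\theta_{a,1}\in\Theta_1$. Since $\eta(\tau)=\theta_{1/3}(3\tau)$, we have $\eta(t\tau)^4\in\Theta_4$ for all rational $t>0$. Therefore
\begin{equation}
\cA=\bigcup_{k\ge1}\eta^{-4k}\,\Theta_{4k}
\end{equation}
is an increasing union and a subring of $\cR$.

Call $x\in\Theta_k$ \emph{invertible} if $xy=\eta^{4j}$ for some $j$ and some $y\in\Theta_{4j-k}$. In that case $x'/x\in\cA$ for every $x'\in\Theta_k$. Products of invertible elements are invertible.

\begin{lem}\label{lem:units}
For integers $0<j<n$, the elements $\theta_{j/n}\in\Theta_1$ and $\eta(n\tau)^4\in\Theta_4$ are invertible. The ring $\cA$ is stable under $\tau\mapsto n\tau$.
\end{lem}

\begin{proof}
Multiplying the products \eqref{eq:JTP} gives
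\begin{equation}
\eta(n\tau)^4\prod_{j=1}^{n-1}\prod_{\zeta^n=1}\theta_{j/n,\zeta}(\tau)^2=\eta(\tau)^{2n(n-1)+4},
\end{equation}
and the exponent on the right is divisible by $4$. So each of the stated elements has a cofactor $y$ that is a $\ZZ[e^{2\pi i/n}]$-linear combination of theta series of the required rank. Apply to all Fourier coefficients an additive map $\ZZ[e^{2\pi i/n}]\to\ZZ$ sending $1$ to $1$. This replaces $y$ by an integer combination and proves the first claim. The second follows, because $\eta(n\tau)^{4k}$ is invertible and $\Theta_{4k}$ is stable under $\tau\mapsto n\tau$.
\end{proof}

We use the following fact \cite[\S8.2]{DI}, \cite{KM}. For $N\geq5$, consider elliptic curves over arbitrary schemes, together with an $N$-torsion section that has exact order $N$ in every geometric fibre. These pairs are classified by a scheme $\mathcal Y_1(N)$, which is smooth of relative dimension one over $\ZZ$ with geometrically irreducible fibres. This holds also at the primes dividing $N$, where irreducibility is Igusa's theorem.

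\begin{thm}\label{thm:modular}
We have $\cR=\cA$, and every modular function is a $\CC$-linear combination of elements of $\cR$. Every finite subset of $\cR$ lies in the $\ZZ$-span of the characters $\ch V_{\Lambda+\gamma}$, $\gamma\in\Lambda^*$, for a single lattice $\Lambda=2n\ZZ^{4k}$.
\end{thm}

\begin{proof}
Let $N\geq5$. Each pair classified by $\mathcal Y_1(N)$ has a unique Tate normal form
\[
y^2+(1-c)xy-by=x^3-bx^2,
\]
with the section at $(0,0)$. The usual reduction to this form works over any base, since it divides only by quantities that are units when the section has order greater than $3$ in every fibre. Let $\Delta\in\ZZ[b,c]$ be the discriminant and $\psi_k\in\ZZ[b,c]$ the value of the $k$-th division polynomial at $(0,0)$. Then $\mathcal Y_1(N)$ is the closed subscheme of
\[
\operatorname{Spec}\ZZ[b,c,(\Delta\psi_2\cdots\psi_{N-1})^{-1}]
\]
on which the section is killed by $N$. We have $\psi_2=-b$ and $\psi_4=b^5c$. So $\mathcal Y_1(N)=\operatorname{Spec}B$, where the ring $B$ is generated by $\Delta^{-1}$ and the $\psi_k^{\pm1}$ with $2\leq k<N$.

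Let $\Gamma^1(N)$ be the transpose of $\Gamma_1(N)$. The map $\tau\mapsto(\CC/(\ZZ\tau+\ZZ),\tau/N)$ identifies $B\otimes\CC$ with the ring of modular functions for $\Gamma^1(N)$, and $B$ embeds in it by flatness. Under this identification \cite[\S3.2]{St},
\begin{equation}
\psi_k=w^{k^2-1}\frac{\theta_{k/N}}{\theta_{1/N}},\qquad
\Delta=w^{12}\frac{\theta_{1/N}^{12}}{\eta^{12}},\qquad\text{where}\quad
w=\frac{\theta_{1/N}^2\,\theta_{3/N}}{\theta_{2/N}^3}.
\end{equation}
Lemma \ref{lem:units} now gives $B\subset\cA$.

Next we argue as for the $q$-expansion principle. For a prime $p$, the ring $B/pB$ is a finitely generated one-dimensional domain over $\mathbb F_p$, so its proper quotients are finite. Its image in $\mathbb F_p((q^{1/N}))$ contains the invariant $j=q^{-1}+\cdots$ and is infinite. Hence $B/pB$ embeds in $\mathbb F_p((q^{1/N}))$. Suppose that $f\in B\otimes\CC$ has integer coefficients. Applying a $\QQ$-linear projection $\CC\to\QQ$ to the coefficients shows that $Df\in B$ for some positive integer $D$. If $p\mid D$, then $Df$ has zero expansion modulo $p$, so $(D/p)f\in B$. Thus $f\in B$.

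Finally, let $f$ be a modular function for $\Gamma(N)$ with $N\geq3$. Then $f(\tau/N)$ is invariant under $\Gamma^1(N^2)$. So it lies in the $\CC$-span of $\cA$, and in $\cA$ itself if $f\in\cR$. By Lemma \ref{lem:units} the same holds for $f$. A finite subset of $\cA$ lies in one $\eta^{-4k}\Theta_{4k}$. For sufficiently divisible $n$, each of the finitely many cosets involved is a disjoint union of cosets of $\Lambda=2n\ZZ^{4k}$ in $\Lambda^*$.
\end{proof}

\section{Mock Theta Functions and Cone Vertex Algebras}\label{sec:mock}

In this section we determine which mock theta functions are trace functions of cone modules. For $0<r<m$ set
\begin{equation}
\mu_{m,r}(\tau)=\frac{C^1_{(\frac12,\frac r{2m})}(\frac{2m}3\tau)}{\vartheta_{\frac12+\frac rm}(\frac{2m}3\tau)} .
\end{equation}
By the triple product identity, the denominator has leading coefficient $1$ and no zeros, so its quotient by $\eta$ is a unit of $\cR$. In particular $\mu_{m,r}$ has integer coefficients. By \eqref{eq:Z1} and $R_{1/2}=0$, the function $\mu_{m,r}(\tau)-R_{r/2m}(2m\tau)$ is modular of weight $\frac12$. Hence any $f$ as in \eqref{eq:mock} can be written as
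\begin{equation}\label{eq:dec}
f=\sum_{i=1}^s\sum_{0<r<m_i}\phi_i(r)\,\mu_{m_i,r}+\eta h
\end{equation}
with $h$ a modular function.

\subsection{Integrality of the Shadow}

We want the $\phi_i(r)$ to be integers whenever $f$ has integer coefficients. For this we must exclude congruences between cone sums and modular forms. The first step in the proof of the next lemma adapts a device of Treneer \cite{Tr}. The second uses Hecke operators modulo $p$ in the spirit of Serre \cite{Se}.

\begin{lem}\label{lem:wall}
Let $\Psi:\ZZ^2\to\ZZ$ be periodic in both variables, and for $n\geq 1$ put
\[
\sigma(n)=\sum_{de=n,\ 0<d<e}\Psi(d,e).
\]
Let $p$ be a prime. Suppose that $\sum_n\sigma(n)q^n\equiv F\pmod p$ for some $F\in\ZZ((q))$ that is modular of weight $1$. Then there is a $k$ such that $\Psi(d_0,e_0)\equiv\Psi(e_0,d_0)\pmod p$ for all positive integers $d_0,e_0$ with $p^k\mid d_0e_0$.
\end{lem}

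\begin{proof}
Choose a period $N$ of $\Psi$ such that $F$ is weakly holomorphic on $\Gamma_1(N)$.

\emph{Step 1: removing the poles.} The functions $F|\gamma$, for $\gamma\in{\rm SL}_2(\ZZ)$, form a finite set of Laurent series in $q^{1/N}$. Choose $k\geq1$ with $p^k$ larger than all their pole orders in this variable. Let $\Pi$ be the average of the translations $T^u$ over $u=iN/p^k$, $0\leq i<p^k$. It keeps exactly the terms $q^{n/N}$ with $p^k\mid n$. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $p^{2k}\mid c$, then
\[
T^u\gamma T^{-ud^2}=\begin{pmatrix}a+uc&b-ubcd-u^2cd^2\\c&d-ucd^2\end{pmatrix}
\]
is integral and congruent to $\gamma$ modulo $N$. As $p\nmid d$, it follows that $(\Pi F)|\gamma=\Pi(F|\gamma)$. So $\Pi F$ is weakly holomorphic on $\Gamma_1(N')$, where $N'=Np^{2k}$, and it has no pole at the cusps $a/c$ with $p^{2k}\mid c$.

The form $\big(\eta(\tau)^{p^{2k}}/\eta(p^{2k}\tau)\big)^{24}$ is holomorphic, is congruent to $1$ modulo $p$, and vanishes at all the other cusps. Multiplying $\Pi F$ by a high power of it gives a holomorphic modular form $F'$ of integer weight on $\Gamma_1(N')$. Its coefficients are integers, and the $n$-th one is congruent to $\sigma(n)$ for every positive multiple $n$ of $p^k$.

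\emph{Step 2: crossing the wall $d=e$.} All primes $\ell,\ell'$ below are congruent to $1$ modulo $N'$. The Hecke translates $F'|T_\ell$ lie in the finitely generated group of holomorphic forms of the same weight and level with integer coefficients. So they fall into a finite number $J$ of classes modulo $p$.

We may assume $d_0\neq e_0$. Put $n_0=d_0e_0$ and $\rho=d_0/e_0$. For distinct primes $\ell,\ell'>n_0$, listing the factorisations of $n_0\ell\ell'$ gives
\begin{equation}\label{eq:wall}
\sigma(n_0\ell\ell')=\sum_{de=n_0}\Psi(d,e)+\sum_{\substack{de=n_0\\ d/e<\ell'/\ell}}\Psi(d,e)+\sum_{\substack{de=n_0\\ d/e>\ell'/\ell}}\Psi(e,d),
\end{equation}
with $d,e>0$ throughout. Let $I$ be an open interval around $\rho$ that contains neither $1$ nor any other ratio $d/e$ with $de=n_0$. By the prime number theorem in arithmetic progressions, there are primes larger than $n_0$ with
\[
\rho\ell_0<\ell_1'<\rho\ell_1<\dots<\ell_J'<\rho\ell_J
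\]
and with all ratios $\ell_j'/\ell_i$ in $I$. For some $i<j$ we have $F'|T_{\ell_i}\equiv F'|T_{\ell_j}$. Comparing the coefficients of $q^{n_0\ell_j'}$ gives $\sigma(n_0\ell_i\ell_j')\equiv\sigma(n_0\ell_j\ell_j')$. But $\ell_j'/\ell_j<\rho<\ell_j'/\ell_i$, so by \eqref{eq:wall} the difference of these two numbers is $\Psi(d_0,e_0)-\Psi(e_0,d_0)$.
\end{proof}

\begin{prop}\label{prop:shadow}
If $f$ has integer coefficients and \eqref{eq:mock} is modular of weight $\frac12$, then every $\phi_i$ takes integer values.
\end{prop}

\begin{proof}
Assume first that the $\phi_i$ take rational values, and suppose that $\phi_1$ takes a value outside $\ZZ$.

For each $i>1$ choose a prime not dividing $2m_1m_i$ modulo which $m_1m_i$ is not a square, and let $M$ be the product of these primes. In \eqref{eq:mock} replace $\tau$ by $4m_1\tau$ and keep only the terms whose exponent lies in $-1+M\ZZ$. This is a linear combination of rational translations, so modularity is preserved. No exponent $-m_1x^2/m_i$ with $i>1$ survives. We obtain a new $f\in\ZZ((q))$ such that $f-\phi^*$ is modular, where $\phi(x)=\phi_1(x)$ if $x^2\equiv1\pmod M$ and $\phi(x)=0$ otherwise. The function $\phi$ has period $N=2m_1M$, and it takes every value of $\phi_1$ because $M$ is prime to $2m_1$.

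Multiply $f$ and $\phi$ by the least common denominator of the values of $\phi$, and let $p$ be a prime dividing it. Now $f\equiv0\pmod p$, the function $\phi$ is integer-valued, and $p\nmid\phi(x_0)$ for some $0<x_0<N/2$. Put
\[
C(\tau)=\sum_{0<r<N/2}\phi(r)\,C^0_{(\frac{N-x_0-r}N,\frac rN)}(2N^2\tau),\qquad
\vartheta(\tau)=\sum_{y\equiv-x_0\ (N)}q^{y^2}.
\]
By \eqref{eq:star} and \eqref{eq:Z0}, $C-\vartheta\phi^*$ is modular of weight $1$. So $F=C-\vartheta f\in\ZZ((q))$ is modular of weight $1$, and $F\equiv C\pmod p$.

Let $\phi^+$ agree with $\phi$ on the classes $0<r<N/2$ modulo $N$ and vanish elsewhere. In the coordinates $x=Nn_2$ and $y=N(n_1+n_2)$ we have
\[
C=\sum_{0<x<y}\Phi(x,y)\,q^{y^2-x^2},\qquad
\Phi(x,y)=\phi^+(x)\mathbf 1_{y\equiv-x_0}-\phi^+(-x)\mathbf 1_{y\equiv x_0},
\]
with congruences modulo $N$. Define $\Psi(y-x,y+x)=\Phi(x,y)$ for $x,y\in\ZZ$, and $\Psi(d,e)=0$ for $d+e$ odd. Take $k$ from Lemma \ref{lem:wall} and put $y_0=Np^k-x_0$. The lemma gives $\Phi(x_0,y_0)\equiv\Phi(-x_0,y_0)\pmod p$. The left side is $\phi(x_0)$ and the right side is $0$, a contradiction.

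Now let the $\phi_i$ be complex-valued, and let $\lambda:\CC\to\QQ$ be $\QQ$-linear with $\lambda(1)=0$. Apply $\lambda$ to the coefficients in \eqref{eq:dec}. By Theorem \ref{thm:modular} it takes $h$ to a modular function. So \eqref{eq:mock} remains modular when $f$ is replaced by $0$ and $\phi_i$ by $\lambda\circ\phi_i$. By the rational case, $\lambda\circ\phi_i$ is integer-valued. The same holds for every rational multiple of $\lambda$, so $\lambda\circ\phi_i=0$. As $\lambda$ is arbitrary, the $\phi_i$ take rational values, and the first case applies.
\end{proof}

\subsection{The Trace Functions of Cone Modules}

\begin{thm}\label{thm:mock}
A mock theta function is the trace function $T_W$ of a cone module if and only if its coefficients are integers. Finitely many such functions with indices $m_1,\dots,m_s$ can be realised over a single cone $P_{m_1}\oplus\dots\oplus P_{m_s}\oplus2n\ZZ^{4k}$.
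\end{thm}

\begin{proof}
By \eqref{eq:fermion}, the trace functions of cone modules over $P$ are exactly the integer combinations of the series $\eta\ch V_{P+\gamma}$. These have integer coefficients.

For the converse, let $S_m$ be the $\ZZ$-span of the $\ch V_{P_m+\gamma}$ with $\gamma\in L_m^*$, and put $t=2m/3$. The lattice
\[
L_m^*=\{\mathbf n\in\QQ^2:\ 4m(n_1+2n_2)\in\ZZ,\ 4m(2n_1+n_2)\in\ZZ\}
\]
contains $\ZZ^2$, the vector $(\frac16,\frac16)$ and the vectors $(\frac12,\frac r{2m})$. In $C^1_{\mathbf a}$ and in \eqref{eq:Hecke}, reflect the negative quadrant through the origin and split each quadrant into its $36$ classes modulo $6\ZZ^2$. Each class is a translate of $P_m$ on which the sign is constant. Therefore
\[
\frac{C^1_{(\frac12,\frac r{2m})}(t\tau)}{\eta(\tau)^2}\in S_m,\qquad \frac{\eta(t\tau)^2}{\eta(\tau)^2}\in S_m .
\]
Both $\eta(t\tau)/\eta(\tau)$ and $\vartheta_{\frac12+\frac rm}(t\tau)/\eta(\tau)$ are units of $\cR$. So the $\cR$-module generated by $S_m$ contains $1$ and all the $\mu_{m,r}/\eta$.

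Let $f$ have integer coefficients. In \eqref{eq:dec} the $\phi_i(r)$ are integers by Proposition \ref{prop:shadow}, and hence $h\in\cR$. Thus $f/\eta$ is a finite sum of products $u_0u_1\cdots u_s$ with $u_0\in\cR$ and $u_i\in S_{m_i}$. Apply Theorem \ref{thm:modular} to all the $u_0$ that occur. Since characters multiply under orthogonal sums, the result follows.
\end{proof}

\section{Moonshine Modules}\label{sec:moon}

\subsection{Finite Group Actions}

Let $G$ be a finite group and $\Omega$ a finite $G$-set. Then $G$ acts on $\Lambda_\Omega=\sqrt{12}\,\ZZ^\Omega$ by permuting coordinates. The cosets of $\Lambda_\Omega$ in its dual are $\Lambda_\Omega+x/\sqrt{12}$ for $x\in(\ZZ/12\ZZ)^\Omega$.

For $\omega\in\Omega$, let $\Xi_\omega$ be the set of $x$ with $x_\omega\equiv-1\pmod 6$ and $x_{\omega'}\equiv1\pmod 6$ for all $\omega'\neq\omega$. These sets are pairwise disjoint. Let $O(x)\subset\Omega$ be the set of coordinates at which $x$ equals $\pm5$, and let $\delta_x$ be the top exterior power of $\CC^{O(x)}$. Define
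\begin{equation}
U_\omega^\pm=\bigoplus_{\substack{x\in\Xi_\omega\\ (-1)^{|O(x)|}=\pm1}}\delta_x\otimes V_{\Lambda_\Omega+x/\sqrt{12}} .
\end{equation}
An element $g\in G$ maps the line $\delta_x$ to $\delta_{gx}$. So $G$ acts on $\bigoplus_\omega U^\pm_\omega$, compatibly with its action on $V_{\Lambda_\Omega}$, and $gU^\pm_\omega=U^\pm_{g\omega}$. The next lemma is an equivariant form of Euler's pentagonal number theorem.

\begin{lem}\label{lem:one}
If $g\omega=\omega$, then $\big(\tr_{U^+_\omega}-\tr_{U^-_\omega}\big)\big(g\,q^{L(0)-c/24}\big)=1$.
\end{lem}

\begin{proof}
Only lattice vectors fixed by $g$ contribute, and the trace factors over the cycles of $g$ on $\Omega$. On a cycle of length $k$ the oscillators contribute $\eta(k\tau)^{-1}$. A fixed vector has a constant coordinate $x/\sqrt{12}$ on the cycle, which contributes $q^{kx^2/24}$. If $x\equiv\pm5\pmod{12}$, there is also a sign $(-1)^k$ from the parity and a sign $(-1)^{k-1}$ from the exterior power. The cycle therefore contributes
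\[
\frac1{\eta(k\tau)}\sum_{x\equiv\varepsilon\ (6)}\Big(\frac{12}x\Big)q^{kx^2/24},
\]
where $\varepsilon=-1$ for the cycle $\{\omega\}$ and $\varepsilon=1$ otherwise. In both cases this equals $1$.
\end{proof}

\begin{thm}\label{thm:equiv}
Let $G$ be a finite group and $I$ a finite set. Let $f_{g,r}$, for $g\in G$ and $r\in I$, be mock theta functions with indices $m_1,\dots,m_s$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $r$ and $d$, the coefficient of $q^d$ in $f_{g,r}$ is a virtual character of $G$, as a function of $g$.
\item[(b)] There are a cone $P=P_{m_1}\oplus\dots\oplus P_{m_s}\oplus\Lambda$ with a faithful action of $G$, and multiplicity-free equivariant cone modules $W_r$ over $P$, such that $f_{g,r}=T_{W_r,g}$ for all $g$ and $r$.
\end{enumerate}
\end{thm}

\begin{proof}
In (b), the involution $p(0)$ commutes with $G$ and with $L(0)$. Each coefficient of $T_{W_r,g}$ is thus a difference of two characters, which gives (a).

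Assume (a). For each irreducible character $\chi$ of $G$, the function
\[
f_{\chi,r}=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}f_{g,r}
\]
is a mock theta function with the same indices and with integer coefficients. Moreover $f_{g,r}=\sum_\chi\chi(g)f_{\chi,r}$. Theorem \ref{thm:mock} realises all the $f_{\chi,r}$ over one cone $P'$. By Brauer's induction theorem, each $\chi$ is an integer combination of characters induced from one-dimensional characters of subgroups. Hence
\begin{equation}\label{eq:brauer}
f_{g,r}=\sum_{j\in J_r}\epsilon_j\,\big(\Ind_{G_j}^G\chi_j\big)(g)\ \eta\ch V_{P'+\gamma_j},
\end{equation}
for disjoint finite sets $J_r$, signs $\epsilon_j$, subgroups $G_j$ and one-dimensional characters $\chi_j$ of $G_j$.

Let $\Omega$ be the disjoint union of all the $G/G_j$ and of one copy of $G$, and put $P=P'\oplus\Lambda_\Omega$. The action of $G$ on the second summand is faithful. Write the representation $\Ind_{G_j}^G\chi_j$ as a sum of lines $\CC_\omega$, indexed by $\omega\in G/G_j$ and permuted by $G$. Set
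\begin{equation}\label{eq:W}
W_r=\bigoplus_{j\in J_r}\ \bigoplus_{\omega\in G/G_j}\ \bigoplus_{\pm}\ \CC_\omega\otimes A_\tw^{\pm\epsilon_j}\otimes V_{P'+\gamma_j}\otimes U^\pm_\omega .
\end{equation}
This is an equivariant cone module over $P$. It is multiplicity-free because the $\Xi_\omega$ are disjoint and the spaces $\CC_\omega$ and $\delta_x$ are lines. Only the $\omega$ fixed by $g$ contribute to $T_{W_r,g}$. By \eqref{eq:fermion} and Lemma \ref{lem:one}, each of them contributes $\epsilon_j\tr_{\CC_\omega}(g)\,\eta\ch V_{P'+\gamma_j}$. The sum of these contributions is \eqref{eq:brauer}.
\end{proof}

\subsection{All Twenty-Three Lambencies}

\begin{thm}\label{thm:umbral}
Let $X$ be any of the 23 Niemeier root systems and let $m$ be its Coxeter number. There are positive integers $n,k$ and a faithful finite $G^X$-set $\Omega$ with the following property. Put
\[
P^X=P_m\oplus2n\ZZ^{4k}\oplus\sqrt{12}\,\ZZ^\Omega,
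\]
so that $G^X$ acts faithfully by automorphisms on the super vertex operator algebra $A\otimes V_{P^X}$. Then there are multiplicity-free equivariant cone modules $W^X_r$ over $P^X$ such that
\[
H^X_{g,r}(\tau)=\tr_{W^X_r}\big(g\,p(0)\,q^{L(0)-c/24}\big)\qquad\text{for all }g\in G^X\text{ and }r\in I^X .
\]
\end{thm}

\begin{proof}
Each $H^X_{g,r}$ is a mock modular form of weight $\frac12$ on a congruence subgroup, and its shadow is a linear combination of the series $\sum_{x\equiv r'\,(2m)}x\,q^{x^2/4m}$ \cite{CDH2,DGO}. So it is a mock theta function with the single index $m$. By \eqref{eq:K}, condition (a) of Theorem \ref{thm:equiv} holds. The cone constructed in the proof of that theorem has the stated form.
\end{proof}

\begin{rmk}
The modules are computable from the formulas for $H^X_g$ in \cite{DGO}. The coefficients $\phi(r)$ in \eqref{eq:dec} are read off from the shadows. The function $h$ has known level and known bounds on its poles, so a polynomial expressing it in the generators of Theorem \ref{thm:modular} can be found by a terminating search, each candidate being tested by the valence formula. We have not carried out this computation.
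\end{rmk}

\begin{rmk}
Theorem \ref{thm:equiv} also applies, with $s=0$, to Thompson moonshine \cite{GM}. Theorem \ref{thm:mock} applies to the components of every optimal mock Jacobi theta function \cite{CD2} with integer coefficients, a family raised in the outlook of \cite{CS}.
\end{rmk}

\subsection{The Modules $\check K^X$ and the Virasoro Algebra}

In Theorem \ref{thm:umbral} the module $\check K^X_r$ is recovered as a virtual difference of the eigenspaces of $p(0)$. By analogy with monstrous moonshine, one might hope to make $\check K^X$ itself a module for a vertex operator algebra on which $G^X$ acts. This is impossible if the grading is to come from the conformal vector.

\begin{thm}\label{thm:nogo}
Let $X$ be a Niemeier root system and $c\in\CC$. The spaces $\check K^X_r$, $r\in I^X$, cannot all carry Virasoro actions of central charge $c$ that commute with $G^X$ and for which $L(0)-c/24$ acts on $\check K^X_{r,d}$ as $d$. If $m>6$, this remains true without the condition involving $G^X$.
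\end{thm}

\begin{proof}
Suppose that such actions exist, and assume first that $m>6$. Write $H_r$ for the components of the McKay--Thompson series of the identity, and let $h=H_1+2q^{-1/4m}$ be the character of $\check K^X_1$. By the transformation law under $\tau\mapsto-1/\tau$ \cite{CDH2}, the completion $\hat H_1(iy)$ is a non-zero constant times
\[
y^{-1/2}\sum_{0<r<m}\sin(\pi r/m)\,\hat H_r(i/y).
\]
For $0<r<m$ the polar part of $H_r$ is $0$ or $-2q^{-1/4m}$, and the non-holomorphic parts grow at most polynomially. Hence
\begin{equation}\label{eq:asym}
h(iy)\sim\kappa\,y^{-1/2}e^{\pi/(2my)}\qquad(y\to0^+)
\end{equation}
with $\kappa\neq0$. Since $\eta(iy)\sim y^{-1/2}e^{-\pi/(12y)}$ and $m>6$, the product $\eta(iy)h(iy)$ decays exponentially.

The function $h$ is the sum of the characters of the irreducible highest weight subquotients $M$ of $\check K^X_1$. For each of them $0<\ch M(iy)\leq h(iy)$, so $\eta\ch M$ also decays exponentially. By the character formulas of Feigin and Fuchs \cite{FF}, \cite[Ch.~6]{IK},
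\[
\eta\ch M=\varepsilon\,\eta\chi+\sum_jn_jq^{d_j},
\]
where the sum is finite, and either $\varepsilon=0$, or $\varepsilon=\pm1$ and $\chi$ is one of the finitely many minimal series characters of central charge $c$. In the latter case $\eta\chi$ is the difference of the theta series of two cosets of one rank one lattice, and it decays exponentially by Poisson summation. The finite sum is an entire function of $y$, so it can decay exponentially only if it is zero. Thus $\ch M$ is a minimal series character. As weight spaces are finite-dimensional, $h$ is a finite sum of such characters, and hence a modular function. Then $h(iy)\sim\kappa'e^{\beta/y}$ for some constants $\kappa'\neq0$ and $\beta$, which contradicts \eqref{eq:asym}.

Now let $m\leq6$. Suppose that an irreducible representation of $G^X$ occurs in $\check K^X_{r,d}$ but in neither $\check K^X_{r,d-1}$ nor $\check K^X_{r,d+1}$. Then $L(1)$ and $L(-1)$ annihilate it, and so does $2L(0)=[L(1),L(-1)]$. This forces $d=-c/24$. For each of the six root systems with $m\leq6$, Appendix \ref{app} lists two such occurrences with different values of $d$.
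\end{proof}

\section{Conclusion and Outlook}

We have determined which families of mock theta functions are trace functions of equivariant cone modules, and deduced that all 23 cases of umbral moonshine are among them. Three questions remain.

\begin{itemize}
\item By Theorem \ref{thm:equiv}, the existence of a cone module is equivalent to the coefficients being virtual characters. So it does not by itself distinguish umbral moonshine. By Theorem \ref{thm:nogo}, the structure cannot be placed directly on $\check K^X$. A natural construction should therefore have some further property, for instance a differential with cohomology $\check K^X$, that explains the optimal growth of the $H^X_g$.
\item We expect the ranks produced by our method to be far from minimal, since rank three suffices for $E_8^3$ \cite{DH}. What is the smallest possible rank for $M_{24}$? Can the group be made to permute the walls of the cone, as it does in \cite{DH}? In \eqref{eq:W} it acts only on a positive-definite summand.
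\item It would be interesting to extend Theorem \ref{thm:mock} to weight $\frac32$ and to mock modular forms of higher depth.
\end{itemize}

\appendix
\section{Low-Lying Representations}\label{app}

Each entry $(r,d;n)$ below records an irreducible representation of $G^X$ of dimension $n$ that occurs in $\check K^X_{r,d}$ and not in $\check K^X_{r,d\pm1}$. The entries are determined by the first three coefficients of the relevant $H^X_{g,r}$; see the coefficient and decomposition tables in \cite{CDH2}. They are used only in the last paragraph of the proof of Theorem \ref{thm:nogo}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc}
X&m&\multicolumn{2}{c}{(r,d;n)}\\\hline
A_1^{24}&2&(1,\frac78;45)&(1,\frac{15}8;231)\\
A_2^{12}&3&(1,\frac{11}{12};16)&(1,\frac{23}{12};55)\\
A_3^{8}&4&(3,\frac7{16};3)&(2,\frac34;8)\\
A_4^{6}&5&(4,\frac15;1)&(4,\frac65;6)\\
A_5^4D_4&6&(5,\frac{23}{24};3)&(5,\frac{47}{24};1)\\
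D_4^{6}&6&(3,\frac58;6)&(1,\frac{23}{24};5)
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{Zw} S. Zwegers, \emph{Mock Theta Functions}, PhD thesis, Utrecht, 2002.
\bibitem{Za} D. Zagier, Ramanujan's mock theta functions and their applications, \emph{Ast\'erisque} 326 (2009).
\bibitem{BFOR} K. Bringmann, A. Folsom, K. Ono and L. Rolen, \emph{Harmonic Maass Forms and Mock Modular Forms: Theory and Applications}, AMS, 2017.
\bibitem{CDH1} M. Cheng, J. Duncan and J. Harvey, Umbral moonshine, \emph{Commun. Number Theory Phys.} 8 (2014).
\bibitem{CDH2} M. Cheng, J. Duncan and J. Harvey, Umbral moonshine and the Niemeier lattices, arXiv:1307.5793.
\bibitem{CDH3} M. Cheng, J. Duncan and J. Harvey, Weight one Jacobi forms and umbral moonshine, arXiv:1703.03968.
\bibitem{Ga} T. Gannon, Much ado about Mathieu, \emph{Adv. Math.} 301 (2016).
\bibitem{DGO} J. Duncan, M. Griffin and K. Ono, Proof of the umbral moonshine conjecture, arXiv:1503.01472.
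\bibitem{DH} J. Duncan and J. Harvey, The umbral moonshine module for the unique unimodular Niemeier root system, arXiv:1412.8191.
\bibitem{ACH} V. Anagiannis, M. Cheng and S. Harrison, K3 elliptic genus and an umbral moonshine module, \emph{Commun. Math. Phys.} 366 (2019).
\bibitem{DO} J. Duncan and A. O'Desky, Super vertex algebras, meromorphic Jacobi forms and umbral moonshine, arXiv:1705.09333.
\bibitem{CD1} M. Cheng and J. Duncan, Meromorphic Jacobi forms of half-integral index and umbral moonshine modules, arXiv:1707.01336.
\bibitem{CS} M. Cheng and G. Sgroi, Cone vertex algebras, mock theta functions, and umbral moonshine modules, arXiv:2203.03052.
\bibitem{Be} L. Beneish, Module constructions for certain subgroups of the largest Mathieu group, preprint, 2019.
\bibitem{PZ} T. Pavlovic and S. Zwegers, A construction of the Mathieu--McKay--Thompson series of Mathieu moonshine using Zwegers' $\mu$-function, arXiv:2612.04047.
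\bibitem{EKS} I. S. Eum, J. K. Koo and D. H. Shin, Some applications of modular units, arXiv:1207.1609.
\bibitem{St} M. Streng, Generators of the group of modular units for $\Gamma^1(N)$ over the rationals, arXiv:1503.08127.
\bibitem{LS} Y. Li and M. Schwagenscheidt, Mock modular forms with integral Fourier coefficients, \emph{Adv. Math.} 399 (2022).
\bibitem{KP} V. Kac and D. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, \emph{Adv. Math.} 53 (1984).
\bibitem{DI} F. Diamond and J. Im, Modular forms and modular curves, in \emph{Seminar on Fermat's Last Theorem}, CMS Conf. Proc. 17, 1995.
\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Princeton University Press, 1985.
\bibitem{Tr} S. Treneer, Congruences for the coefficients of weakly holomorphic modular forms, \emph{Proc. London Math. Soc.} 93 (2006).
\bibitem{Se} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, \emph{Enseign. Math.} 22 (1976).
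\bibitem{GM} M. Griffin and M. Mertens, A proof of the Thompson moonshine conjecture, \emph{Res. Math. Sci.} 3 (2016).
\bibitem{CD2} M. Cheng and J. Duncan, Optimal mock Jacobi theta functions, \emph{Adv. Math.} 372 (2020).
\bibitem{FF} B. Feigin and D. Fuchs, Representations of the Virasoro algebra, in \emph{Representation of Lie Groups and Related Topics}, Gordon and Breach, 1990.
\bibitem{IK} K. Iohara and Y. Koga, \emph{Representation Theory of the Virasoro Algebra}, Springer, 2011.
\end{thebibliography}

\end{document}
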